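# Eigenfunction statistics of the noise-driven quantum pendulum: an exact scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-time evolution operator (FTEO) of a quantum pendulum driven by harmonic noise of amplitude $\varepsilon$ is studied in the semiclassical range $\hbar^{3/2}\ll\varepsilon\ll\hbar$. The eigenfunctions that form the "stalagmite" patterns in the region of finite motion are found explicitly. The fraction of eigenfunctions with participation ratio at most $\nu$ is proved to approach an explicit function of $a=\varepsilon^2\tau/\hbar^2$ for all evolution times $\tau\ll\varepsilon^{-2}$, including times far beyond the classical Lyapunov time. This function leaves unity as $\sqrt a$ and decays as $\exp(-\Theta(\ln^2a))$. The decay takes place while invariant curves still fill the classical phase space.

## 1. Introduction

A single realization of a random force can be treated as a deterministic signal. Repeating a segment of length $\tau$ produces a periodically driven system. Its classical dynamics is the one-step Poincaré map [1], and its quantum dynamics is generated by the FTEO [2]. Operators of this kind are also used for sound propagation in a random ocean [3, 4].

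Makarov and Kon'kov [5] computed FTEO eigenfunctions of a noisy pendulum and plotted the participation ratio $\nu$ against the mean level number $\mu$. They found ordered patterns, called stalagmites, which smear as $\tau$ grows. They read the loss of strongly localized eigenfunctions as a loss of regular classical domains, and attributed the slow decay of moderately localized ones to dynamical localization. These results, like the eigenfunction statistics in [3, 6], are numerical. We know of no earlier derivation of the distribution of $\nu$, or of a bound on it in the chaotic regime.

The present paper derives this distribution for finite motion. We obtain the stalagmites for individual realizations (Theorem 1), a one-parameter law for the localized fraction (Theorem 2), and the orders of its two tails (Theorem 3). The transition occurs at $\tau\sim\hbar^2/\varepsilon^2$. This is much earlier than the Lyapunov time $\varepsilon^{-2/3}$ known for weak noise [7, 8].

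Several ingredients have precedents. Our local approximation is a linear rotor, solved as in [9, 10]. Eigenvalue velocities were used to compare quasimodes with eigenfunctions in [11, 12]. The summation ending section 4.4 resembles the hybrid argument of [13]. The two main steps here are the passage from quasimodes to exact FTEO eigenfunctions, and a delocalization argument that needs no semiclassical description of the long-time motion.

Section 2 specifies the model. Section 3 treats the classical map, and section 4 contains the quantum results and their proofs. Their scope is discussed in the Conclusion.

## 2. Model

The Hamiltonian of [5], with periodic boundary conditions, is
$$
H(t)=H_0+\varepsilon V(t),\qquad H_0=-\frac{\hbar^2}{2}\partial_x^2-\cos x,\qquad V(t)=f_1(t)v_1+f_2(t)v_2 .
$$
Here $v_1=\sin x$, $v_2=-\cos x$, $f_1(t)=f(t)$ and $f_2(t)=f(t+\Delta)$. The noise is the stationary solution of
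$$
\ddot f+\Gamma\dot f+\omega_0^2f=\sqrt{2\Gamma}\,\xi(t), \tag{1}
$$
where $\xi$ is white noise and $\Gamma,\omega_0,\Delta>0$ are fixed. Its covariance decays exponentially, and its spectral density is
$$
S(\omega)=\frac{2\Gamma}{(\omega^2-\omega_0^2)^2+\Gamma^2\omega^2}.
$$
We let $\hbar\to0$ with
$$
\varepsilon=\hbar^\gamma,\quad 1<\gamma<\tfrac32,\qquad \lambda=\varepsilon/\hbar,\qquad \tau_*=\lambda^{-2},\qquad \kappa=\hbar\tau_* .
$$
Thus $\lambda$, $1/\tau_*$ and $\kappa$ are positive powers of $\hbar$. The values $\hbar=0.1$, $\varepsilon=0.05$ of [5] correspond to $\gamma\approx1.3$.

Constants $C,c>0$ do not depend on $\hbar$. A quantity is *negligible* if it is $O(\hbar^r)$ for every $r$. We write $\langle x\rangle=(1+x^2)^{1/2}$ and $\|X\|_p=(\mathbb E\|X\|^p)^{1/p}$. The measure on the circle is normalized.

Finite motion has action-angle variables $(I,\theta)$ with $0<I<8/\pi$. Its energy is $E(I)$, its frequency is $\omega(I)$, and $\omega'<0$. Let $v_{j,l}(I)$ be the Fourier coefficients of $v_j$ in $\theta$. By the Fourier series of the Jacobi functions, $v_1$ has only odd harmonics and $v_2$ only even ones. Moreover,
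$$
D_l(I):=\big(|v_{1,l}|+|v_{2,l}|\big)\sqrt{S(l\omega)}=\frac{4\omega^2\,l\,q^{l/2}}{1-(-q)^l}\sqrt{S(l\omega)},\qquad l\ge1, \tag{2}
$$
where $q$ is the nome of the elliptic modulus $\sqrt{(1+E)/2}$. On compact subsets of $(0,8/\pi)$ we have $ce^{-Cl}\le D_l\le Ce^{-cl}$.

Let $E_n,\phi_n$, $n\ge0$, be the ordered eigenvalues and eigenfunctions of $H_0$. Put $I_n=\hbar(n+\frac12)$, $\omega_n=\omega(I_n)$ and $\omega_{mn}=(E_m-E_n)/\hbar$. We use the semiclassical action-angle theorem together with Egorov's theorem [14]. For $I_m,I_n$ in a compact subset of $(0,8/\pi)$, and with suitable phases of the $\phi_n$, they give
$$
E_n=E(I_n)+O(\hbar^2),\qquad \langle\phi_m,v_j\phi_n\rangle=v_{j,m-n}(I_n)+O\big(\hbar\langle m-n\rangle^{-r}\big) \tag{3}
$$
for every $r$. In particular $\omega_{mn}=(m-n)\omega_n+O(\hbar(m-n)^2)$. For such $n$ and all $m$ we also get $|\omega_{mn}|\ge c\min(|m-n|,\hbar^{-1})$.

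Distant levels are controlled by $\Omega_n=(H_0-E_n)/\hbar$, where $E_n\le1$. The $r$-fold commutator of $\Omega_n$ with $v_j$ is a polynomial of degree $r$ in $\hbar\partial_x$ with bounded coefficients. Hence
$$
\|\langle\Omega_n\rangle^rv_ju\|\le C_r\|\langle\Omega_n\rangle^ru\|. \tag{4}
$$

The FTEO is studied in a finite basis, as in [3, 5]. We compress $H(t)$ to the lowest $M$ levels, where $M$ is arbitrary subject to $3/\hbar\le M\le\hbar^{-M_0}$ with $M_0$ fixed. The results do not depend on $M$, and (4) survives the compression. We identify $\phi_n$ with $e^{in\theta}\in L^2(\mathbb T)$ and extend the Hamiltonian by zero.

**Lemma 1.** *Let $\mathcal K$ be a deterministic function with values in the unit ball of a Hilbert space. For even $p$,*
$$
\Big\|\int_{0<t_1<\dots<t_j<t}f_{i_1}(t_1)\cdots f_{i_j}(t_j)\,\mathcal K\,dt_1\cdots dt_j\Big\|_p\le\frac{(Cpt)^{j/2}}{\sqrt{j!}} .
$$

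*Proof.* Expand the $p$th power by Wick's formula and bound each covariance by $Ce^{-c|t'-t''|}$. The resulting majorant is symmetric, so each simplex can be replaced by a cube divided by $j!$. The $p$th moment is therefore at most $(j!)^{-p}(pj-1)!!\,(Ct)^{pj/2}$. Now use $j^j\le e^jj!$. ∎

## 3. One-step Poincaré map

The one-step map is the classical flow from time $0$ to time $\tau$. To compare it with the FTEO, we need a lower bound on the lifetime of its invariant curves.

**Proposition 1.** *Fix $\delta>0$ and a compact interval $J\subset(0,8/\pi)$. Let $\varepsilon\to0$ with $1\le\tau\le\varepsilon^{-2/3+\delta}$. With probability tending to one, closed invariant curves fill all but a fraction $o(1)$ of the annulus $I\in J$.*

*Proof.* Cut off the perturbation outside a neighbourhood of $J$. Remove the unperturbed rotation and use coordinates $z=(\theta,y)$, with $y=\tau I$. The vector field becomes
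$$
\mathcal L(t)=\varepsilon\tau\sum_i f_i(t)X_i(z,t).
$$
All $z$-derivatives of the deterministic fields $X_i$ are bounded uniformly for $t\le\tau$. Set $R_0=z$ and
$$
R_j(t,z)=\int_{t<t_j<\dots<t_1<\tau}\mathcal L(t_j)\cdots\mathcal L(t_1)z\;dt_1\cdots dt_j .
$$
By Lemma 1, every moment norm of $R_j$ and of its $z$-derivatives is $O((\varepsilon\tau^{3/2})^j)$. Fix $r$ and $j_0>2/\delta$. Apply Markov's inequality on a grid of polynomial size in $(t,z)$. With probability tending to one, $|f_i|\le1/\varepsilon$ and $\|R_j(t)\|_{C^{r+1}}\le\varepsilon^{\delta j}$ for $t\le\tau$ and $1\le j\le j_0$.

The change of variables $Z=\sum_{j\le j_0}R_j$ is then close to the identity. Since $\partial_tR_j=-\mathcal LR_{j-1}$, we have $\dot Z=\mathcal LR_{j_0}$. This field has $C^r$ norm $O(\tau\varepsilon^{\delta j_0})=o(1/\tau)$. So the flow is $C^r$-close to the identity, and trajectories starting near $J$ do not reach the cutoff.

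The one-step map is thus an exact symplectic, $C^r$-small perturbation of $(\theta,y)\mapsto(\theta+\tau\omega(y/\tau),y)$. The twist $\omega'$ is bounded away from zero. By the KAM theorem [15], for $r$ large the invariant curves of such a map fill a unit strip in $y$ up to a measure that vanishes with the perturbation. Apply this to each strip. ∎

## 4. Finite-time evolution operator

### 4.1. Results

Let $G=G(\tau)$ be the propagator from $0$ to $\tau$, and choose any orthonormal eigenbasis. An eigenfunction $\Phi=\sum c_m\phi_m$ has parameters
$$
\mu(\Phi)=\sum_m m|c_m|^2,\qquad \nu(\Phi)=\Big(\sum_m|c_m|^4\Big)^{-1}.
$$
Its *dominant level* is an index that maximizes $|c_m|$.

Fix an interval $J\subset[0,8/\pi]$, and let $N_J$ be the number of levels with $I_m\in J$. Define $F(\nu,\tau)$ as $1/N_J$ times the number of eigenfunctions with $\nu(\Phi)\le\nu$ and dominant level in $J$. For $J=[0,8/\pi]$, this is the cumulative distribution of [5] restricted to finite motion.

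For a real function $\sigma(\theta)$, let $\mathcal N(\sigma)$ be the participation ratio of $e^{i\sigma}$ in the Fourier basis. Put $L=\kappa^{-1/20}$, $\ell=L^{1/4}$ and $\alpha_n=\omega_n\tau$. Define
$$
\chi_{n,l}=\lambda\sum_jv_{j,l}(I_n)\int_0^\tau f_j(t)e^{il\omega_nt}dt,\qquad
\sigma_n(\theta)=\sum_{0<|l|\le L}\frac{\chi_{n,l}\,e^{il\theta}}{1-e^{il\alpha_n}} . \tag{5}
$$

Call $n$ *non-resonant* if $|1-e^{il\alpha_n}|\ge1/(\ell l^2)$ for $1\le l\le L$. For compact $J\subset(0,8/\pi)$ and $\tau\ge1$, the inequality $|1-e^{il\omega(I)\tau}|<\eta/l^2$ holds on $O(l\tau)$ intervals, each of length $O(\eta/(l^3\tau))$. Therefore
$$
\frac1{N_J}\#\Big\{n:\ I_n\in J,\ \min_{1\le l\le L}l^2|1-e^{il\alpha_n}|<\eta\Big\}\le C\eta+C\hbar\tau L^2. \tag{6}
$$
For $\tau=O(\tau_*)$, the resonant fraction is thus $O(1/\ell)$.

**Theorem 1.** *Fix $A$ and a compact $J\subset(0,8/\pi)$. Let $1\le\tau_0\le A\tau_*$, and draw $\tau$ uniformly from $[\tau_0,\tau_0+1]$, independently of the noise. With probability $1-O(\hbar)$, every non-resonant $n$ with $I_n\in J$ has an eigenfunction $\Phi$ that equals $e^{i(n\theta+\sigma_n)}$ up to a constant phase and an error of norm $O(\kappa^{1/2})$. It satisfies*
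$$
\mu(\Phi)=n+O(\kappa^{1/2}),\qquad \nu(\Phi)=\mathcal N(\sigma_n)\big(1+O(\kappa^{1/2})\big).
$$

Formula (5) describes the stalagmites. Away from its poles it varies on a scale of $1/(\hbar\tau)\gg1$ levels, so the points $(\mu,\nu)$ of one realization line up along a curve. The poles are the resonances $l\omega\tau\in2\pi\mathbb Z$ of the one-step map. If only the first harmonic is kept, then $\mathcal N=1/\sum_mJ_m(2|\sigma_{n,1}|)^4$, where the $J_m$ are Bessel functions.

Now take independent random variables: $I$ uniform on $J$, $\alpha$ uniform on $[0,2\pi]$, and standard complex Gaussians $\zeta_l$. Set
$$
\sigma(\theta)=2\sqrt a\;\mathrm{Re}\sum_{l\ge1}\frac{D_l(I)\,\zeta_l\,e^{il\theta}}{1-e^{il\alpha}},\qquad
\mathcal F(\nu,a)=\mathbb P\big(\mathcal N(\sigma)\le\nu\big). \tag{7}
$$
The series converges almost surely.

**Theorem 2.** *Fix $\nu>1$ and an interval $J\subset[0,8/\pi]$. Let $\tau_0=\tau_0(\hbar)\ge1$ be any function with $\varepsilon^2\tau_0\to0$, and draw $\tau$ as in Theorem 1. Then*
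$$
\mathbb E\,\big|F(\nu,\tau)-\mathcal F(\nu,\tau_0/\tau_*)\big|\to0 .
$$
*If $\tau_0/\tau_*\to\infty$, then $\mathbb EF(\nu,\tau_0)\to0$ without averaging over $\tau$.*

**Theorem 3.** *For $\nu>1$ and compact $J\subset(0,8/\pi)$, there are constants $c,C>0$ such that*
$$
c\sqrt a\le1-\mathcal F(\nu,a)\le C\sqrt a\quad\text{for small }a,
$$
$$
e^{-C\ln^2a}\le\mathcal F(\nu,a)\le e^{-c\ln^2a}\quad\text{for large }a.
$$

Since $\gamma<3/2$, the range $\tau_*\ll\tau\le\varepsilon^{-2/3+\delta}$ is nonempty for small $\delta$. In this range $F(\nu,\tau)\to0$ for every $\nu$, although invariant curves fill almost all of the annulus by Proposition 1.

### 4.2. The propagator at times of order $\tau_*$

Write $G(t)=e^{-iH_0t/\hbar}W(t)$ and $\tilde v_j(t)=e^{iH_0t/\hbar}v_je^{-iH_0t/\hbar}$. Then
$$
i\dot W=\lambda\sum_j f_j\tilde v_j\,W .
$$
Let $\tilde v_j^n(t)$ be multiplication by $v_j(I_n,\theta+\omega_nt)$. Take $I_n$ in a compact subset of $(0,8/\pi)$ and $|m-n|\le c/\hbar$. By (3) and (4),
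$$
\big|(\tilde v_j(t)-\tilde v_j^n(t))_{m+l,m}\big|\le C_r\hbar(1+t)\langle m-n\rangle\langle l\rangle^{-r}. \tag{8}
$$
Consequently, for every $u$,
$$
\|(\tilde v_j-\tilde v^n_j)u\|\le C\hbar(1+t)\|u\|_*,\qquad \|u\|_*=\sum_m\langle m-n\rangle|u_m|. \tag{9}
$$
For the components with $|m-n|>c/\hbar$, this bound is trivial.

The operators $\tilde v_j^n(t)$ commute with each other. Their propagator is multiplication by $e^{-i\chi_n(t)}$, where $\chi_n(t)=\lambda\int_0^t\sum_j f_j\tilde v_j^n$. At $t=\tau$, the Fourier coefficients of $\chi_n$ are those in (5).

**Lemma 2.** *Let $t\le A\tau_*$, and fix $p$ and $r$.*

*(a) If $E_m\le1$, then $\|\langle\Omega_m\rangle^rW(t)^{\pm1}\phi_m\|_p\le C$.*

*(b) For $n$ as above and deterministic $u$, we have $\|(W(t)-e^{-i\chi_n(t)})u\|_p\le C\kappa\|u\|_*$.*

*Proof.* For (a), apply (4) and Lemma 1 to each term of the Dyson series. The resulting bounds $C^j/\sqrt{j!}$ are summable.

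For (b), subtract the two Dyson series. Telescope each product so that only factors $\tilde v^n$ stand to the right of $\tilde v-\tilde v^n$. These factors are bounded in $\|\cdot\|_*$. By (9), the $j$th kernel is at most $jC^j\kappa\|u\|_*$, and Lemma 1 applies again. ∎

### 4.3. Exact eigenfunctions

A good quasimode could still be a mixture of eigenfunctions, each spread over distant regions. The following lemma excludes this for most $\tau$.

**Lemma 3.** *Let $G(\tau)$ be a $C^2$ family of unitary $M\times M$ matrices on a unit interval, with $\|G'\|,\|G''\|\le B$. There is a function $\Lambda\ge0$ with $\int\Lambda\le CM^3B$ such that the following holds for almost every $\tau$. If $G\Phi=g\Phi$, $\|\Phi\|=1$, $u\perp\Phi$ and $\|u\|\le1$, then*
$$
|\langle u,G'\Phi\rangle|^2\le\Lambda(\tau)\,\|(G-g)u\| .
$$

*Proof.* Let $X$ be the Hermitian part of $G$, with eigenvalues $x_1\le\dots\le x_M$. By Ky Fan's principle, $\Sigma=\sum_j jx_j$ is the maximum of $\sum_j j\langle u_j,Xu_j\rangle$ over orthonormal bases. Thus $\Sigma$ is $M^2B$-Lipschitz and $\Sigma+M^2B\tau^2/2$ is convex. So $\Sigma$ has a second-order expansion almost everywhere, and $\Lambda_X=\Sigma''+M^2B\ge0$ has integral at most $3M^2B$.

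At such a point, take any eigenbasis and indices $j>k$. Use this basis as a trial basis at $\tau\pm t$, after diagonalizing the $(j,k)$ block. The diagonalization increases the trial value by at least
$$
\big(d_\pm^2/4+|X_{jk}(\tau\pm t)|^2\big)^{1/2}-d_\pm/2,\qquad d_\pm=(X_{jj}-X_{kk})(\tau\pm t).
$$
The two increases add up to at most $\Lambda_Xt^2+o(t^2)$. If $x_j>x_k$, this gives $2|X'_{jk}|^2\le\Lambda_X(x_j-x_k)$. If $x_j=x_k$, it forces $X'_{jk}=0$.

Apply the same argument to the Hermitian part of $-iG$. In any eigenbasis of $G$ we obtain $|G'_{jk}|^2\le\Lambda_1|g_j-g_k|$ for $j\ne k$, with $\int\Lambda_1\le CM^2B$. Expand $u$ in an eigenbasis containing $\Phi$. The Cauchy–Schwarz inequality gives the claim with $\Lambda=M\Lambda_1$. ∎

*Proof of Theorem 1.* By Lemmas 2 and 3 and Markov's inequality, the following hold simultaneously, for all $I_n\in J$, with probability $1-O(\hbar)$:

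- $|\chi_{n,l}|\le\ell e^{-c|l|}$ for all $l$.
- $\|(W-e^{-i\chi_n})\phi_m\|\le\kappa L^2$ for $|m-n|\le2L$.
- For $E_m\le1$, the vectors $G^{\pm1}\phi_m$ are negligible on levels with $|\omega_{m'm}|>\ell$.
- $\varepsilon\|V(\tau)\|=o(\hbar)$ and $\Lambda(\tau)\le\hbar^{-C}$.

*Quasimodes.* Fix a non-resonant $n$. Consider the orthonormal basis $\psi_j=e^{i(n+j)\theta+i\sigma_n}$, $j\in\mathbb Z$. In the strip $|\mathrm{Im}\,\theta|\le\ell^{-2}$ we have $|\mathrm{Im}\,\sigma_n|\le C$. Hence $\psi_j$ is negligible at distances greater than $\ell^3$ from level $n+j$.

On levels $|m-n|\le 3L$, the operator $e^{-iH_0\tau/\hbar}$ equals $e^{-iE_n\tau/\hbar}e^{-i(m-n)\alpha_n}$ up to $O(\kappa L^2)$. By (5),
$$
\sigma_n(\theta)-\sigma_n(\theta+\alpha_n)=\chi_n(\theta)-\chi_{n,0}
$$
up to a negligible error. It follows that for $|j|\le L$,
$$
r_j=(G^*-\bar g_j)\psi_j,\qquad \|r_j\|\le\kappa L^3,\qquad g_j=e^{-i(E_n\tau/\hbar+\chi_{n,0}+j\alpha_n)} .
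$$
Also $|g_j-g_0|\ge2L^{-3}$ for $0<|j|\le L$. Up to a negligible error, $r_j$ lies in the span of the $\psi_i$ with $|i-j|\le3\ell^3$.

*Decay.* At least half of the spectral weight of $\psi_0$ lies within $L^{-3}$ of $g_0$. Choose an eigenfunction $\Phi$ with eigenvalue $g$ in this window and $|\langle\psi_0,\Phi\rangle|^2\ge1/(2M)$. Its coefficients $b_j=\langle\psi_j,\Phi\rangle$ obey $(g-g_j)b_j=\langle r_j,\Phi\rangle$. For $0<|j|\le L$ this gives
$$
|b_j|\le\kappa L^6,\qquad |b_j|\le\kappa L^7\max_{|i-j|\le3\ell^3}|b_i|+\text{negligible}. \tag{10}
$$
Iterate the second inequality of order $\ell$ times. It shows that $b_j$ is negligible for $L/4\le|j|\le3L/4$. Thus $\Phi$ is negligible on the levels $L/3\le|m-n|\le2L/3$.

*Exclusion of distant components.* Let $P$ project onto the levels below either of the cuts $n\pm L/2$. Put $w=\|P\Phi\|^2$ and $u=P\Phi-w\Phi$, so that $u\perp\Phi$. The vector $(G-g)u=[G,P]\Phi$ is negligible, because $\Phi$ is negligible near the cut. Since $G'=-iH(\tau)G/\hbar$, Lemma 3 shows that $\langle u,H(\tau)\Phi\rangle$ is negligible.

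On the other hand, the energies on the two sides of the cut differ by at least $c\hbar$. Therefore
$$
|\langle u,H_0\Phi\rangle|\ge c\hbar\,w(1-w).
$$
The matrix element of $V$ between $P\Phi$ and $(1-P)\Phi$ is negligible by (4). Hence $|\langle u,\varepsilon V\Phi\rangle|\le o(\hbar)\,w(1-w)$ up to a negligible error. We conclude that $w(1-w)$ is negligible.

The weight of $\Phi$ between the two cuts is therefore negligibly close to $0$ or to $1$. Its overlap with $\psi_0$ excludes $0$. Now (10) gives $\|\Phi-b_0\psi_0\|\le C\kappa L^{13/2}$.

Finally, $\mu(\psi_0)=n+\int\sigma_n'=n$, and the $\ell^4$ norm of the coefficients of $\psi_0$ is at least $cL^{-1/4}$. Both vectors are negligible outside $|m-n|\le L$. The error in $\mu$ and the relative error in $\nu$ are thus $O(\kappa L^{15/2})=O(\kappa^{1/2})$. ∎

### 4.4. Delocalization at long times

Beyond the Lyapunov time there are no quasimodes of the above form. We instead estimate return amplitudes, in which the same realization of noise acts several times.

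**Proposition 2.** *Let $J\subset(0,8/\pi)$ be compact, $\tau/\tau_*\to\infty$ and $\varepsilon^2\tau\to0$. For every fixed $k\ge1$,*
$$
\frac1{N_J}\sum_{I_n\in J}\mathbb E\,|\langle\phi_n,G^k\phi_n\rangle|^2\to0 .
$$

The idea is to add a small signal to the beginning of the noise. The signal barely changes the law of the noise, but it advances the phase on one short arc of the unperturbed orbit. Later applications of $G$ can advance the phase further but cannot cancel the advance.

*Proof.* Throughout, $n$ is uniformly distributed over the levels in $J$, and $\mathbb E$ includes this average.

**Step 1: confinement in action.** Let $Y=\mathrm{diag}\,y(I_m)$. Here $y$ is smooth and nondecreasing, $y(I)=I$ near $J$, and $y'$ has compact support in $(0,8/\pi)$. We claim the Hilbert–Schmidt bound
$$
\mathbb E\|[Y,G(\tau)]\|_{\rm HS}^2\le C\varepsilon^2\tau/\hbar. \tag{11}
$$

Put $X_i(t)=[Y,\tilde v_i(t)]$. Near column $m$, estimate (8) identifies $X_i(t)$ with $\hbar y'(I_m)[-i\partial_\theta,\tilde v_i^m(t)]$. The error is of order $\hbar^2(1+t)$ and decays rapidly off the diagonal. The leading term is a multiplication operator, so it commutes with $\tilde v_j^m(0)$.

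Hence $O(1/\hbar)$ columns of $[X_i(t),v_j]$ have norm $O(\hbar^2(1+t))$. The other columns are negligible by (4). In trace norm,
$$
\|[X_i(t),v_j]\|_{\rm tr}\le C\hbar(1+t). \tag{12}
$$

Let $G(t,s)$ propagate from $s$ to $t$, and put $X=G(t,s)^*[Y,v_i]G(t,s)$. Duhamel's formula and (12) give $\mathbb E\|X-X_i(t-s)\|_{\rm tr}\le C\lambda\hbar(1+t-s)^2$. Therefore
$$
\mathbb E\|[X,v_j]\|_{\rm tr}\le C\hbar(1+t-s)^2 .
$$

With $Y_t=G(t)YG(t)^*$ we have
$$
\|[Y,G(t)]\|^2_{\rm HS}=2\,\mathrm{Tr}(Y^2-YY_t),\qquad \frac{d}{dt}\mathrm{Tr}(YY_t)=-i\lambda\sum_if_i(t)\,\mathrm{Tr}([Y,v_i]Y_t).
$$
The functional derivative of the last trace with respect to $f_j(s)$ is $-i\lambda\,\mathrm{Tr}([X,v_j]Y_s)$. Gaussian integration by parts thus bounds the expected time derivative by
$$
C\lambda^2\hbar\int_0^te^{-c(t-s)}(1+t-s)^2ds\le C\varepsilon^2/\hbar .
$$
This proves (11).

Set $\eta=(\varepsilon^2\tau)^{1/4}$, so that $\eta\to0$ and $\eta/\hbar\to\infty$. Let $Q_i$ project onto the levels with $|I_m-I_n|\le i\eta$. Since $\|[Y,G^j]\|_{\rm HS}\le j\|[Y,G]\|_{\rm HS}$, estimate (11) gives
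$$
\mathbb E\|(1-Q_1)G^j(e^{in\theta}u)\|^2\to0 \tag{13}
$$
for fixed $j$ and $u=e^{il\theta}$. By linearity and density, (13) holds for every fixed $u\in L^2(\mathbb T)$.

**Step 2: the signals.** Fix an integer $d\ge20k$ and a number $A\geq1$, and put $T=A\tau_*$. Then $T\le\tau$ for small $\hbar$. For $r=1,\dots,d$, define
$$
b_r(\theta)=\left(\frac{\sin(d\vartheta/2)}{d\sin(\vartheta/2)}\right)^2-\frac1d,\qquad \vartheta=\theta-\frac{2\pi r}{d}.
$$
These shifted Fejér kernels have mean zero and degree $d-1$. They satisfy $b_r\ge-1/d$ and $\sum_r b_r^2\le1$. On the arc $|\vartheta|\le\pi/d$ we have $b_r\ge4/\pi^2-1/d>0.35$. Let $u_r$ be $\phi_n=e^{in\theta}$ multiplied by the indicator of this arc.

Choose a smooth $\rho\ge0$ with compact support in $(0,1)$ and integral one. Set
$$
h_r(t)=\frac{\rho(t/T)}{\lambda T}\sum_{0<|l|<d}\frac{b_{r,l}\,e^{-il\omega_nt}}{v_{1,l}(I_n)+e^{-il\omega_n\Delta}v_{2,l}(I_n)} ,
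$$
where $b_{r,l}$ are the Fourier coefficients of $b_r$. This function is real, and the denominators are nonzero by (2).

Replacing $f$ by $f+sh_r$ shifts the white noise in (1) by a function of squared $L^2$ norm at most $C_ds^2/(\lambda^2T)=C_ds^2/A$. By the Cameron–Martin formula, any functional with $|\Xi|\le1$ satisfies
$$
\big|\mathbb E\,\Xi[f+sh_r]-\mathbb E\,\Xi[f]\big|\le C_d|s|A^{-1/2}. \tag{14}
$$
For fixed $s$, the density of the shifted law is bounded in $L^2$. Thus convergence to zero in probability, and in particular (13), is preserved by the shift.

**Step 3: the effect of a signal.** Put $\Theta=\mathrm{diag}(\omega_{mn}-(m-n)\omega_n)$ and
$$
B_r=Q_3\Big(\int_0^T\rho(t/T)\,e^{i\Theta t}\,b_r\,e^{-i\Theta t}\,\frac{dt}{T}\Big)Q_3 .
$$
The properties of $b_r$ and Jensen's inequality give
$$
B_r\ge-1/d,\qquad \sum_r\|B_ru\|^2\le\|u\|^2. \tag{15}
$$
For fixed $m-n$ we have $\Theta_{mm}T=O(\kappa)$. After the index is shifted by $n$, the operator $B_r$ therefore converges strongly to multiplication by $b_r$. By continuous functional calculus, $u_r$ lies within $o(1)$ of the spectral subspace $B_r\ge1/3$.

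We next show that for fixed $s$,
$$
\big\|\big(G[f+sh_r]-G[f]e^{-isB_r}\big)Q_1\big\|\to0\quad\text{in probability}. \tag{16}
$$
The derivative of $G$ in the direction $h_r$ is $-iGZ$, where
$$
Z=\lambda\int_0^TW(t)^*\big(h_r(t)\tilde v_1(t)+h_r(t+\Delta)\tilde v_2(t)\big)W(t)\,dt .
$$

Apply (9) and Lemma 2(b) with base level $m$, where $m$ is any level retained by $Q_2$. They give $\|[W,\tilde v_j]\phi_m\|_p\le C\kappa$, since $e^{-i\chi_m}$ commutes with $\tilde v_j^m$. By Lemma 2(a), these columns are negligible outside a band of width $\ell$. Schur's test and a large choice of $p$ yield
$$
\mathbb E\|[W,\tilde v_j]Q_2\|\le C\kappa\ell\hbar^{-1/p}\to0 .
$$
Since $\lambda|h_r|\le C_d/T$, the factors $W$ can be removed from $ZQ_2$.

Consider the entry $(m+l,m)$ of the remaining deterministic matrix, for fixed $l$. Here $\omega_{m+l,m}=l\omega_n+o(1)$. The harmonics $l'\ne l$ of $h_r$ contribute $o(1)$ by oscillation. The harmonic $l'=l$ gives the corresponding entry of $B_r$ up to $o(1)$, by (3). The tails in $l$ are uniformly summable. So Schur's test gives $\mathbb E\|(Z-B_r)Q_2\|\to0$.

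The same limit holds for the shifted noise. Moreover, $B_r$ has band width $d\ll\eta/\hbar$, so $\|(1-Q_2)e^{-isB_r}Q_1\|\to0$. Integrating the derivative of $G[f+s'h_r]e^{-i(s-s')B_r}$ over $s'$ from $0$ to $s$ proves (16).

**Step 4: cancellation.** Put $z=\langle\phi_n,G^k\phi_n\rangle$ and $z_r=\langle\phi_n,G^ku_r\rangle$. The $u_r$ are orthogonal, have squared norm $1/d$, and sum to $\phi_n$. Hence
$$
z=\sum_rz_r,\qquad \sum_r|z_r|^2\le1/d. \tag{17}
$$
Telescoping with (13) and (16) gives, in probability,
$$
z_r[f+sh_r]=\langle\phi_n,(Ge^{-isB_r})^ku_r\rangle+o(1), \tag{18}
$$
$$
|z[f-sh_r]-z[f]|\le|s|\sum_{j=0}^{k-1}\|B_rG^j\phi_n\|+o(1). \tag{19}
$$

In (18), replace $u_r$ by its projection onto $B_r\ge1/3$. The result is a finite combination of exponentials $e^{-is\beta}$. By (15), all their frequencies satisfy $\beta\ge1/3-(k-1)/d>1/4$.

Choose a Schwartz function $K$ with $\int K=1$ whose Fourier transform vanishes outside $[-1/4,1/4]$. Then $\int K(s)z_r[f+sh_r]\,ds\to0$ in mean. Multiply by $\bar z[f]$, take expectations, and use (14) to move the shift onto $\bar z$. This gives
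$$
\mathbb E\,\bar zz_r=\int K(s)\,\mathbb E\big[(\bar z[f]-\bar z[f-sh_r])\,z_r[f]\big]ds+O(C_dA^{-1/2})+o(1).
$$
Sum over $r$, and apply the Cauchy–Schwarz inequality with (15), (17) and (19):
$$
\limsup_{\hbar\to0}\mathbb E|z|^2\le\frac{k}{\sqrt d}\int|sK(s)|\,ds+\frac{C_d}{\sqrt A}.
$$
Let $A\to\infty$ and then $d\to\infty$. ∎

### 4.5. The limit distribution

We first record that $\mathcal N(\sigma)$ has no atoms when $a>0$. With $\theta_4=\theta_1-\theta_2+\theta_3$,
$$
\frac1{\mathcal N(\sigma)}=\iiint e^{i[\sigma(\theta_1)-\sigma(\theta_2)+\sigma(\theta_3)-\sigma(\theta_4)]}\,d\theta_1d\theta_2d\theta_3. \tag{20}
$$
As a function of $\mathrm{Re}\,\zeta_1$, this is positive and real analytic. It tends to zero at infinity by the Riemann–Lebesgue lemma, because the coefficient of $\mathrm{Re}\,\zeta_1$ in the phase is a nonconstant analytic function of the angles. Its level sets are therefore discrete, and there are no atoms. It follows that $\mathcal F(\nu,a)$ is continuous in $a\ge0$ for $\nu>1$.

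*Proof of Theorem 2.* An eigenfunction with $\nu(\Phi)\le\nu$ has weight at least $1/\nu$ on its dominant level. Any set of $j$ levels is thus dominant for at most $\nu j$ such eigenfunctions. In particular $F\le\nu$, and it suffices to treat compact $J\subset(0,8/\pi)$. Passing to subsequences, assume that $\tau_0/\tau_*\to a\in[0,\infty]$.

*Case $a=\infty$.* Let $g_\Phi$ be the eigenvalues and $c_n(\Phi)$ the coefficients. For every integer $k\geq1$,
$$
\sum_\Phi|c_n(\Phi)|^4\le\sum_{\Phi,\Phi'}|c_n(\Phi)|^2|c_n(\Phi')|^2\Big|\frac1k\sum_{j=0}^{k-1}(g_\Phi\bar g_{\Phi'})^j\Big|^2
=\frac1{k^2}\sum_{j,j'=0}^{k-1}|\langle\phi_n,G^{j-j'}\phi_n\rangle|^2 .
$$
Each eigenfunction counted by $F$ contributes at least $\nu^{-2}$ to the left side at its dominant level. Proposition 2 gives $\limsup\mathbb EF\le\nu^2/k$ for every $k$, so $\mathbb EF\to0$. Also $\mathcal F\to0$ by Theorem 3, which is proved independently below.

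*Case $a<\infty$.* The eigenfunctions supplied by Theorem 1 are distinct, because their values of $\mu$ differ. By (6), they carry all but $o(N_J)$ of the total weight $N_J$ on the levels in $J$. All other eigenfunctions therefore contribute $o(1)$ to $F$. It remains to find the empirical distribution of $\mathcal N(\sigma_n)$.

We have $\mathbb E|\chi_{n,l}|^2\le C(\tau/\tau_*)e^{-c|l|}$. Together with (6), this shows that the high harmonics of $\sigma_n$ are uniformly small in probability for a uniformly chosen $n$. If $a=0$, it shows that $\sigma_n\to0$, which settles that case.

Let $0<a<\infty$. Take $I,I'$ independent and uniform on $J$, and let $n,n'$ be the nearest levels. Since $\tau\to\infty$ and $\hbar\tau\to0$, the Riemann–Lebesgue lemma makes $\alpha_n,\alpha_{n'}$ asymptotically uniform modulo $2\pi$. They are also asymptotically independent of each other and of $I,I'$.

Exponential decay of the covariance gives
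$$
\mathbb E\int_0^\tau\!\!\int_0^\tau f(t)f(s)e^{i\beta t-i\beta's}\,dt\,ds=S(\beta)\int_0^\tau e^{i(\beta-\beta')t}dt+O(1).
$$
Almost surely, $\omega(I)/\omega(I')$ is irrational. The Gaussian variables $\chi_{n,l},\chi_{n',l}$, $l\ge1$, then converge to independent circular Gaussians with variances $aD_l(I)^2$ and $aD_l(I')^2$.

Thus $(\sigma_n,\sigma_{n'})$ converges in law in $L^2$ to two independent copies of (7). The functional $\mathcal N$ is continuous on $L^2$, and its limit law has no atoms. The mean of the empirical distribution function therefore tends to $\mathcal F$, and its variance tends to zero. ∎

### 4.6. Tails of the distribution

*Proof of Theorem 3.* Given $I$ and $\alpha$, the coefficients $\sigma_l$, $l\geq 1$, of (7) are independent Gaussians. Their variances are
$$
s_l^2=\frac{aD_l^2}{|1-e^{il\alpha}|^2}.
$$
There is $\eta=\eta(\nu)>0$ such that $\mathcal N(\sigma)\le\nu$ whenever $|\sigma_l|\le\eta/l^2$ for all $l$.

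*Small $a$.* Averaging over $\alpha$ gives $\mathbb P(|\sigma_l|>\eta/l^2)\le C\sqrt a\,l^2e^{-cl}$. Summing over $l$ proves the upper bound on $1-\mathcal F$.

For the lower bound, average (20) over $\zeta_1$. The result is at most
$$
\iiint\exp\big(-s_1^2|e^{i\theta_1}-e^{i\theta_2}+e^{i\theta_3}-e^{i\theta_4}|^2\big)\,d\theta_1d\theta_2d\theta_3,
$$
which tends to zero as $s_1\to\infty$. For $0<\alpha<c\sqrt a$ with $c$ small, Markov's inequality then gives $\mathcal N>\nu$ with conditional probability at least $1/2$.

*Large $a$, lower bound.* With probability at least $1/2$ we have $|1-e^{il\alpha}|\ge c/l^2$ for all $l$. In that case $s_l^2\le Cae^{-cl}$. The independent events $|\sigma_l|\le\eta/l^2$ have probabilities $1-\exp(-\eta^2/(l^4s_l^2))$. Each of the first $C\ln a$ probabilities is at least $c/a$, and the product of the rest is at least $1/2$. This gives $\mathcal F\ge e^{-C\ln^2a}$.

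*Large $a$, upper bound.* Truncate $\sigma$ at degree $d=\lceil a^{1/8}\rceil$, and call the result $\hat\sigma$. Since $\mathbb E|\sigma_l|^{1/2}\le Ca^{1/4}e^{-cl}$, we have $\|\sigma-\hat\sigma\|_\infty\le1/(2\sqrt\nu)$ except with probability $Ca^{1/4}e^{-cd}$. If also $\mathcal N(\sigma)\le\nu$, then
$$
\Big|\int e^{i(\hat\sigma-m\theta)}d\theta\Big|\ge\frac1{2\sqrt\nu}\quad\text{for some integer }m.
$$

Put $R=a^{1/4}$. The set where $|\hat\sigma'-m|>R$ splits into $O(d)$ intervals on which $\hat\sigma'$ is monotone. By van der Corput's lemma, it contributes $O(d/R)=o(1)$ to the integral. Its complement therefore has measure at least $b=1/(4\sqrt\nu)$.

For an integer $p\ge1$, choose $p+1$ points successively in this complement, at mutual distances at least $\pi b/(2p)$. At each step a set of measure at least $b/2$ is available. So the separated tuples satisfying
$$
|\hat\sigma'(\theta_j)-\hat\sigma'(\theta_0)|\le2R,\qquad j=1,\dots,p, \tag{21}
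$$
have volume at least $(b/2)^{p+1}$.

Now fix a separated tuple. For points at mutual distances at least $\delta$, the Montgomery–Vaughan inequality [16] states that
$$
\sum_{l=1}^{l_0}\Big|\sum_jy_je^{il\theta_j}\Big|^2\ge\Big(l_0-\frac{2\pi}\delta\Big)\sum_j|y_j|^2 .
$$
Take $p=\lfloor c_0\ln a\rfloor$ and $l_0=\lceil8p/b\rceil\le d$. Since $s_l^2\ge cae^{-Cl}$, the $p$ Gaussian differences in (21) have covariance matrix at least $ae^{-Cp}$ times the identity. Hence (21) has probability at most
$$
\big(CRe^{Cp}a^{-1/2}\big)^p\le a^{-p/8}
$$
if $c_0$ is small. Integrating over tuples and applying Markov's inequality, we obtain
$$
\mathcal F(\nu,a)\le(2/b)^{p+1}a^{-p/8}+Ca^{1/4}e^{-cd}\le e^{-c\ln^2a}. \qquad ∎
$$

## 5. Conclusion

In the range considered, the stalagmites are the graph of an explicit functional of the noise. The localized fraction obeys the law (7), in which time enters only through $\varepsilon^2\tau/\hbar^2$. The law holds before, at and far beyond the classical Lyapunov time.

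This changes two interpretations given in [5]. First, the disappearance of localized eigenfunctions does not indicate the destruction of regular domains, since it occurs while invariant curves still fill the phase space. Second, slow decay does not require dynamical localization in a chaotic sea. The limit law comes entirely from regular motion, yet it decays more slowly than any stretched exponential. For $\tau_*\ll\tau\ll\varepsilon^{-2}$, no positive fraction of eigenfunctions keeps a bounded participation ratio. Localization on a scale that grows as $\hbar\to0$ is not excluded.

The results are asymptotic. Theorem 2 gives no rate of convergence, and Theorem 3 concerns the limit law, so numerical accuracy at $\hbar=0.1$ is not claimed. Rotational states, noise amplitudes outside the stated range, and times $\tau\gtrsim\varepsilon^{-2}$ are not covered.

## References

[1] D. V. Makarov and M. Yu. Uleysky, *J. Phys. A* **39**, 489 (2006).

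[2] A. R. Kolovsky, *Phys. Rev. E* **56**, 2261 (1997).

[3] D. V. Makarov, L. E. Kon'kov, M. Yu. Uleysky and P. S. Petrov, *Phys. Rev. E* **87**, 012911 (2013); arXiv:1203.5167.

[4] K. C. Hegewisch and S. Tomsovic, *Europhys. Lett.* **97**, 34002 (2012).

[5] D. V. Makarov and L. E. Kon'kov, Order-to-chaos transition in the model of a quantum pendulum subjected to noisy perturbation, arXiv:1406.2427.

[6] D. V. Makarov, Random matrix theory for an adiabatically-varying oceanic acoustic waveguide, arXiv:1801.07856.

[7] P. H. Baxendale and L. Goukasian, *Ann. Probab.* **30**, 101 (2002).

[8] K.-D. Nguyen Thu Lam and J. Kurchan, Stochastic perturbation of integrable systems: a window to weakly chaotic systems, arXiv:1305.4503.

[9] D. R. Grempel, S. Fishman and R. E. Prange, *Phys. Rev. Lett.* **49**, 833 (1982).

[10] M. V. Berry, *Physica D* **10**, 369 (1984).

[11] A. Hassell, *Ann. of Math.* **171**, 605 (2010).

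[12] S. Gomes and A. Hassell, Semiclassical scarring on tori in KAM Hamiltonian systems, arXiv:1811.11346.

[13] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, *SIAM J. Comput.* **26**, 1510 (1997).

[14] S. Vũ Ngọc, *Systèmes intégrables semi-classiques: du local au global*, Panoramas et Synthèses 22 (SMF, 2006).

[15] V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, 1993).

[16] H. L. Montgomery and R. C. Vaughan, *J. London Math. Soc.* (2) **8**, 73 (1974).
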